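\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\UD}{UD^{\infty}}
\newenvironment{pf}[1]{\par\medskip\noindent\textbf{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\textbf{What Finite Mechanisms Can Implement\\ in Iteratively Undominated Strategies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the social choice functions that a finite stochastic mechanism
can implement exactly, without transfers, in iteratively undominated
strategies. The characterization holds for two or more agents and for every
compact set of utility profiles, in particular for every finite one. On the
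domains of \citet{tb95} it yields a purely ordinal test. When a single
mechanism must work for all utility representations, we give an exact
criterion for unanimity rules with a status quo. It shows that the hypothesis
of the possibility theorem of \citet{x25} can be replaced by Pareto
efficiency, which is also necessary.
\end{abstract}

\section{Introduction}

\citet{tb95} considered domains of strict preferences that include every
profile at which the agents agree. On these domains, the only surjective
social choice functions that finite deterministic mechanisms implement by
iterated deletion of strictly dominated strategies ($\UD$) are dictatorships.
He asked whether lotteries change this conclusion, and \citet{x25} recently
showed that they do. Xiong adds one state to the unanimous ones, and implements
there an outcome that two agents with different favorites both rank second. He
leaves open the characterization of $\UD$-implementation by finite mechanisms.

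There are two reasons to want such a characterization. First, a construction
with one state of disagreement does not tell us whether lotteries produce a few
exceptions to B\"orgers's theorem or a large class of implementable functions.
Second, the question is a basic case of the program of \citet{j92}, which asks
what can be implemented without devices such as integer games.

The existing general results use instruments that are unavailable here.
\citet{am92} use finite mechanisms, but their implementation is approximate,
and they need three or more agents and a way to fine one agent without hurting
the others. \citet{cksx21} characterize exact rationalizable implementation by
finite mechanisms when there are monetary transfers. \citet{bmt}, \citet{x23}
and \citet{jkl} do without transfers, but allow infinite mechanisms. For a class
of mechanisms that includes the finite ones, \citet{ks11} obtain a necessary
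condition from environments with identical preferences.

This paper has three main results. First, when the set of utility profiles is
compact, $\UD$-implementability is equivalent to an \emph{elimination} condition
together with a \emph{punishment} condition (Theorem~\ref{thm:main}). There is
no further assumption: there may be only two agents, they may have
indifferences or identical preferences, and an agent may receive her worst
outcome. One consequence is that B\"orgers's impossibility can fail even on the
unrestricted strict domain (Corollary~\ref{cor:full}). Second, on each of
B\"orgers's domains we determine, in terms of rankings alone, which surjective
functions are implementable for every compact set of representations
(Theorem~\ref{thm:bounded}). Third, we characterize the unanimity rules with a
status quo that one mechanism implements for all representations at once
(Theorem~\ref{thm:sq}). This allows many states of disagreement, and on
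Xiong's domain it gives the exact answer: Pareto efficiency
(Corollary~\ref{cor:pareto}). We do not characterize all non-compact problems.
Proposition~\ref{prop:gap} shows that they cannot be decided by testing their
compact subproblems.

Several ingredients come from earlier work. The partition of states and the
notion of blocking are those of strict Maskin monotonicity$^{*}$ in \citet{bmt}.
Active agents, and the form of the elimination condition, are adapted from
\citet{x23}. The punishment condition combines a two-agent intersection
condition in the spirit of \citet{mr90} and \citet{ds91} with the
common-interest argument of \citet{tb95} and \citet{ks11}, which we apply to all
coalitions. Our mechanism uses self-reports and many small rounds as in
\citet{am92}, and challenges as in \citet{cksx21,cksx22}. The main new step is
a substitute for fines. We split the move toward the desired outcome in each
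round into pieces, each of which is liked by the agent who makes it. Arranging
this changes the outcome in at most $n$ rounds, where $n$ is the number of
agents. With many rounds, it therefore does not disturb the self-reports.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:review} recalls
the two closest results. Sections~\ref{sec:compact}, \ref{sec:borgers} and
\ref{sec:ordinal} treat compact problems, B\"orgers domains and ordinal
problems. Section~\ref{sec:conclude} concludes.

\section{Model}\label{sec:model}

We use the model of \citet{x25}. The set of agents is $\I=\{1,\dots,n\}$ with
$n\ge2$, and $Z$ is a finite set of at least two outcomes. A lottery
$y\in\Delta(Z)$ is a vector in $\mathbb{R}^Z$, and an outcome is identified with
the degenerate lottery on it. An \emph{ordinal state}
$\theta=(\succeq_i^\theta)_{i\in\I}$ is a profile of weak orders on $Z$. A
\emph{cardinal state} is a profile $u=(u_i)_{i\in\I}$ of vectors in
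$\mathbb{R}^Z$; agent $i$ values a lottery $y$ at $u_i\cdot y$.

A \emph{problem} $[\Theta,\Omega,f]$ consists of a set $\Theta$ of ordinal
states, a set $\Omega$ of cardinal states representing them (at least one for
each), and a social choice function (SCF) $f:\Theta\to Z$. We write
$f(u)=f(\theta)$ when $u$ represents $\theta$. The problem is \emph{compact} if
$\Omega$ is compact, and \emph{ordinal} if $\Omega$ contains all representations
of the states in $\Theta$.

A \emph{mechanism} consists of finite strategy sets $S_i$ and a map
$g:S=\times_iS_i\to\Delta(Z)$. At $u$, a strategy $s_i$ is \emph{dominated} on a
product set $T\subseteq S$ if some $s_i'\in S_i$ satisfies
\[
u_i\cdot g(s_i',s_{-i})>u_i\cdot g(s_i,s_{-i}),\qquad\forall s_{-i}\in T_{-i}.
\]
Let $\UD(u)$ be the set of profiles surviving iterated deletion of dominated
strategies. Let $R(u)=\times_iR_i(u)$ be the corresponding set when $s_i'$ may
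be mixed, which is the set of rationalizable profiles. The mechanism
\emph{$\UD$-implements} $f$ if $g[\UD(u)]=\{f(u)\}$ for all $u\in\Omega$, and
\emph{$R$-implements} $f$ if $g[R(u)]=\{f(u)\}$ for all $u\in\Omega$.

We use three standard facts about finite games. They follow by induction on the
rounds of deletion, which involve finitely many strict inequalities.
\begin{description}
\item[(F1)] $\varnothing\ne R(u)\subseteq\UD(u)$, and no strategy that survives
in $\UD(u)$ is dominated on $\UD(u)$.
\item[(F2)] Let $T$ be a product set. If, for each $i$, every strategy in $T_i$
belongs to $R_i(u)$ or is a best reply at $u$ to some element of $T_{-i}$, then
$T\subseteq R(u)$.
\item[(F3)] $R(u')\subseteq R(u)$ for all $u'$ close enough to $u$.
\end{description}

Let $V=\{v\in\mathbb{R}^Z:\sum_zv_z=0\}$, and let $\mathbb{S}$ be its unit sphere
in the Euclidean norm $|\cdot|$. If $u_i$ is not constant, let
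$\bar u_i\in\mathbb{S}$ be its orthogonal projection on $V$, scaled to length
one. Then $u_i$ and $\bar u_i$ rank lotteries in the same way. A nonempty
coalition $J$ is \emph{like-minded} at $u$ if the vectors $\bar u_j$, $j\in J$,
are defined and equal.

\section{Review of B\"orgers (1995) and Xiong (2025)}\label{sec:review}

Let $\Theta^{\mathrm{strict}}$ be the set of profiles of strict rankings. Call
such a profile \emph{unanimous} if all its rankings coincide. A \emph{B\"orgers
domain} is a subset of $\Theta^{\mathrm{strict}}$ containing all unanimous
states. An SCF is \emph{dictatorial} if it always selects the top outcome of one
fixed agent.

\citet{tb95} shows that a surjective SCF on a B\"orgers domain is dictatorial
whenever a mechanism with $g(S)\subseteq Z$ $\UD$-implements it. \citet{x25}
extends this to stochastic mechanisms when $|Z|=2$. For larger $Z$ he proves
the following.

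\begin{theo}[\citealp{x25}]\label{thm:xiong}
Let $\Theta$ consist of the unanimous states and one state
$\bar\theta\in\Theta^{\mathrm{strict}}$, and let $f$ select the top outcome at
unanimous states. If two agents with different top outcomes at $\bar\theta$
both rank $f(\bar\theta)$ second, then $f$ is $\UD$-implementable in the ordinal
problem.
\end{theo}

Our proofs do not rely on these results.

\section{$\UD$-implementation in compact problems}\label{sec:compact}

Fix a compact problem. An \emph{admissible partition} is a finite partition $\C$
of $\Omega$ into compact cells, on each of which $f$ is constant. Write $f(c)$
for its value on the cell $c$, and $c(u)$ for the cell containing $u$. Define
\[
\Lambda_i(c)=\{y\in\Delta(Z):u_i\cdot y<u_i\cdot f(c)\ \ \forall u\in c\},
\qquad A(c)=\{i:\Lambda_i(c)\ne\varnothing\}.
\]
The agents in $A(c)$ are \emph{active} at $c$. Agent $i$ \emph{blocks} $c$ at $u$
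if $u_i\cdot y>u_i\cdot f(c)$ for some $y\in\Lambda_i(c)$. Nobody blocks $c(u)$ at
$u$. For a profile $m\in\C^{\I}$ of \emph{labels}, let
\[
J(m,c)=\{i\in A(c):m_i\ne c\}
\]
be the set of active agents who dissent from $c$. The two conditions are as
follows.

\begin{description}
\item[(E) Elimination.] For every $u\in\Omega$ and every $X\subseteq\C$ with
$c(u)\in X$ and $|X|\ge2$, some agent in $\bigcap_{c\in X}A(c)$ blocks some cell
of $X$ at $u$.
\item[(P) Punishment.] For every $m\in\C^{\I}$ there is a lottery $\gamma(m)$ that
meets the following requirement for each cell $c$. If $J(m,c)=\varnothing$, then
$\gamma(m)=f(c)$. If $J(m,c)$ is like-minded at a state $u\in c$, then
$u_j\cdot\gamma(m)<u_j\cdot f(c)$ for $j\in J(m,c)$.
\end{description}

\begin{theo}\label{thm:main}
In any compact problem, the following are equivalent:

(i) $f$ is $\UD$-implementable;

(ii) $f$ is $R$-implementable;

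(iii) some admissible partition satisfies (E) and (P).
\end{theo}

Condition (P) asks nothing about a group of dissenters whose preferences over
lotteries differ, however slightly. When like-minded coalitions are small and
all agents are active, what remains is the strict Maskin monotonicity$^{*}$ of
\citet{bmt}. This gives a counterpart without transfers of the theorem of
\citet{cksx21}.

\begin{cor}\label{cor:maskin}
Consider a compact problem in which every like-minded coalition has fewer than
$n/2$ members. Suppose that for each $i$ and $z$ some lottery is strictly worse
than $z$ for $i$ at all $u\in\Omega$ with $f(u)=z$. Then $f$ is
$\UD$-implementable if and only if there is an admissible partition in which
each cell is blocked at every state outside it.
\end{cor}

\begin{pf}{Proof}
All agents are active at all cells, so (E) is the stated condition. Given $m$,
at most one cell $c$ has $|J(m,c)|<n/2$, and no other cell restricts $\gamma(m)$.
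If there is such a cell, take $\gamma(m)=f(c)$ when $J(m,c)=\varnothing$, and
otherwise take $\gamma(m)\in\Lambda_j(c)$ for some $j\in J(m,c)$. So (P) holds.
\end{pf}

Two consequences of compactness are used repeatedly. The set $\Lambda_i(c)$ is
open in $\Delta(Z)$. Also, $\bar u_i$ is defined and continuous on $c$ for
$i\in A(c)$, so the states of $c$ at which $J(m,c)$ is like-minded form a compact
set. Hence, \emph{if $J(m,c)\ne\varnothing$, the lotteries that meet the
requirement of (P) for $c$ form an open subset of $\Delta(Z)$.}

In Theorem~\ref{thm:main}, (i) implies (ii) by (F1). We prove the other two
implications in turn.

\subsection{Necessity}

The following lemma does not need compactness. Part (b) parallels an
observation of \citet{bmt}.

\begin{lemma}\label{lem:basic}
Suppose a mechanism $R$-implements $f$ in some problem, and let $u,u'\in\Omega$.

(a) If $s\in S$ and $J=\{i:s_i\notin R_i(u)\}$ is a singleton or is like-minded at
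$u$, then $u_j\cdot g(s)<u_j\cdot f(u)$ for $j\in J$.

(b) $R(u)$ and $R(u')$ are equal or disjoint.
\end{lemma}

\begin{pf}{Proof}
(a) Let $s_J'$ maximize the common preference of $J$, given $s_{-J}$. By (F2),
$(s_J',s_{-J})\in R(u)$. So every maximizer yields $f(u)$, and $s_J$ is not a
maximizer.

(b) If $s$ lies in both sets, then (a) gives
$R_i(u)=\{s_i':g(s_i',s_{-i})=g(s)\}=R_i(u')$.
\end{pf}

\begin{pf}{Proof that (ii) implies (iii)}
By (F3) and Lemma~\ref{lem:basic}(b), the map $u\mapsto R(u)$ is locally constant
on $\Omega$. Its level sets therefore form an admissible partition $\C$. Let
$R^c$ be its value on $c$; these sets are pairwise disjoint. By
Lemma~\ref{lem:basic}(a), if agent $i$ deviates from a profile in $R^c$ to a
strategy outside $R_i^c$, the result lies in $\Lambda_i(c)$. In particular,
\begin{equation}\label{eq:inactive}
i\notin A(c)\ \Longrightarrow\ R_i^c=S_i.
\end{equation}

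Suppose (E) fails for $u$ and $X$, and put $T_i=\bigcup_{c\in X}R_i^c$. If $i$ is
inactive at some $c\in X$, then by (\ref{eq:inactive}) all her strategies are
best replies to any element of $R_{-i}^c$. Otherwise she blocks no cell of $X$
at $u$, so for each $c\in X$ her strategies in $R_i^c$ are best replies at $u$ to
any element of $R_{-i}^c$. By (F2), $R^c\subseteq R(u)$ for all $c\in X$. This
contradicts disjointness.

For (P), choose $s^c\in R^c$ for each $c$. Given $m$, let $s=(s_i^{m_i})_{i\in\I}$.
By (\ref{eq:inactive}), $\{i:s_i\notin R_i^c\}\subseteq J(m,c)$. Thus, whenever
$s\notin R^c$, the set $J(m,c)$ is nonempty, and $g(s)$ meets the requirement for
$c$ by Lemma~\ref{lem:basic}(a). At most one cell $c_0$ has $s\in R^{c_0}$. If
there is none, or if $J(m,c_0)=\varnothing$, take $\gamma(m)=g(s)$. Otherwise pick
$j\in J(m,c_0)$ and $y\in\Lambda_j(c_0)$, and take
$\gamma(m)=(1-\eta)g(s)+\eta y$ with $\eta>0$ small. This meets the requirement
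for $c_0$ because $g(s)=f(c_0)$, and it meets the others by openness.
\end{pf}

\subsection{Sufficiency}

Assume (iii). If there is one cell, a constant mechanism works, so let
$|\C|\ge2$. Put $M^c=\{m:J(m,c)=\varnothing\}$. By (E), any two cells have a common
active agent, so the sets $M^c$ are pairwise disjoint. By openness, we may
assume that $\gamma(m)$ has full support whenever $m\notin\bigcup_cM^c$.

We choose constants $\sigma$, $\alpha$, $\varepsilon$ and $K$, in this order.

\paragraph{Challenges.}
For each $c$ and $i\in A(c)$ we take a finite nonempty set
$Y_i^c\subseteq\Lambda_i(c)$ of full-support lotteries, and put
\[
\beta_i^c(r)=\max_{y\in Y_i^c}\,r\cdot(y-f(c)),\qquad r\in\mathbb{S}.
\]
Agent $i$ \emph{firmly blocks} $c$ at $u$ if $i\in A(c)\cap A(c(u))$ and
$\beta_i^c(\bar u_i)>\sigma$. These sets and $\sigma\in(0,\frac12)$ can be chosen so
that:
\begin{description}
\item[(C1)] (E) holds with ``firmly blocks'' in place of ``blocks'';
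\item[(C2)] $\beta_i^c(\bar u_i)<-2\sigma$ for all $u\in c$ and $i\in A(c)$;
\item[(C3)] $y+\sigma r$ is a full-support lottery for all $y\in Y_i^c$ and
$r\in\mathbb{S}$.
\end{description}
Indeed, a lottery that witnesses (E) for $(u,X)$ can be taken with full support,
and it remains a witness, with a positive margin, on a neighborhood of $u$ in
$c(u)$. Cover each cell by finitely many such neighborhoods for each $X$,
collect the witnesses, and add one full-support element of each nonempty
$\Lambda_i(c)$. All three properties then hold for small $\sigma$.

Let $0<\alpha\le\sigma/2$. A \emph{report} is a vector $r\in\mathbb{S}$. A report of
agent $i\in A(c(u))$ is \emph{accurate} at $u$ if $|r-\bar u_i|\le\alpha$. Agent $i$
\emph{objects} to $c$ if $i\in A(c)$ and she makes a report with $\beta_i^c(r)>0$.
Since $\beta_i^c$ is $\sqrt2$-Lipschitz, a report $r$ that is accurate at $u$
satisfies
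\begin{equation}\label{eq:accurate}
\beta_i^c(r)>0\ \text{ if $i$ firmly blocks $c$ at $u$},\qquad
\beta_i^{c(u)}(r)<-\sigma.
\end{equation}
Let $y_i^c(r)$ attain the maximum in $\beta_i^c(r)$, and define
\[
h_i^c(r)=\begin{cases}y_i^c(r)+\sigma r-f(c),&\text{if }\beta_i^c(r)>-\sigma,\\
0,&\text{otherwise.}\end{cases}
\]
Finally, fix some $p_i^c\in Y_i^c$.

\paragraph{One round.}
Let $\varepsilon>0$ satisfy $\varepsilon^4\le\alpha$, and let $N\subseteq\mathbb{S}$ be a finite
set that comes within $\varepsilon^4$ of every point of $\mathbb{S}$. In a round, every
agent has a label $m_i\in\C$, and the agents in some set $O\subseteq\I$ also make
reports $r=(r_j)_{j\in O}\in N^O$. The outcome $\Gamma(m,r)$ is defined in three
cases.
\begin{description}
\item[Case (1):] $m\in M^c$ and $O\cap A(c)=\varnothing$. The round is
\emph{settled} at $c$, and $\Gamma(m,r)=f(c)$.
\item[Case (2):] $m\in M^c$ and $Q=O\cap A(c)\ne\varnothing$. Let $\chi=0$ if somebody
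objects to $c$, and $\chi=1$ otherwise. Then
\[
\Gamma(m,r)=f(c)+\varepsilon\sum_{j\in Q}h_j^c(r_j)
+\varepsilon^2\chi\sum_{j\in Q}\bigl(p_j^c-f(c)\bigr)+\varepsilon^3\sum_{j\in O}r_j.
\]
\item[Case (3):] $m\notin\bigcup_cM^c$. Then
$\Gamma(m,r)=\gamma(m)+\varepsilon^3\sum_{j\in O}r_j$.
\end{description}
For small $\varepsilon$, the first three terms in Case (2) form a mixture of $f(c)$ and
lotteries whose coordinates are bounded away from zero, and the latter have
total weight at least $\varepsilon^2$. Hence, for small $\varepsilon$, $\Gamma(m,r)$ is a
full-support lottery in Cases (2) and (3).

We need two lemmas. Both hold when $\alpha$ is small enough and $\varepsilon$ is small
enough given $\alpha$.

\begin{lemma}\label{lem:round}
Let $u\in\Omega$ and $i\in A(c(u))$, and let $r_i^*\in N$ be nearest to $\bar u_i$.
With all labels and all other reports held fixed, each of the following changes
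raises $\bar u_i\cdot\Gamma$ by at least $\varepsilon^4$.

(a) Agent $i$ replaces an inaccurate report by $r_i^*$, in a round that is not
settled.

(b) Agent $i$, who made no report, reports $r_i^*$; and if $m\in M^c$ for some $c$,
then somebody objects to $c$ after the change.

(c) Agent $i$ withdraws her report, when $m\in M^{c(u)}$ and all reports by members
of $A(c(u))$ are accurate at $u$.
\end{lemma}

\begin{lemma}\label{lem:split}
Fix a cell $c$ and reports $r\in N^O$, and let $Q=O\cap A(c)$. Let $U$ be the set
of states in $c$ at which all reports of $Q$ are accurate, and suppose
$U\ne\varnothing$. Let $m\in M^c$, and let $m'$ agree with $m$ outside a set
$J\subseteq Q$. Then there are vectors $d_j\in V$, $j\in J$, such that
\[
\sum_{j\in J}d_j=\Gamma(m,r)-\Gamma(m',r)\qquad\text{and}\qquad
\bar u_j\cdot d_j\ge0,\quad\forall j\in J,\ \forall u\in U.
\]
\end{lemma}

They are proved in Sections~\ref{sec:round} and \ref{sec:split}. Fix $\alpha$,
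$\varepsilon$ and $N$, and fix one choice of $(d_j)$ for each of the finitely many tuples
$(c,r,m,m',J)$ in Lemma~\ref{lem:split}.

\paragraph{The mechanism.}
There are $K$ rounds, all played simultaneously. Each agent has two kinds of
strategy.
\begin{itemize}
\item A \emph{short} strategy is a cell $c$. It makes no report and uses the label
$c$ in every round.
\item A \emph{long} strategy is a tuple
$(r_i,x_i,t_i,\tau_i)\in N\times\C^K\times\C\times\{0,\dots,K\}$: a report, a list, a
\emph{target} and a \emph{clock}. It reports $r_i$ in every round. Its label in
round $k$ is $t_i$ if $k\le\tau_i$, and $x_i^k$ if $k>\tau_i$.
\end{itemize}
Given a profile $s$, let $O$ be the set of agents with long strategies, $r$ their
reports, and $m^k(s)$ the labels in round $k$. Put
\[
G(s)=\frac1K\sum_{k=1}^K\Gamma(m^k(s),r).
\]
A round is settled at $c$ exactly when all members of $A(c)$ play the short
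strategy $c$. This does not depend on the round, and we then say that $s$ is
settled at $c$.

Say that $s$ \emph{points to} $c$ if every member of $A(c)$ with a short strategy
plays $c$, and there is a state in $c$ at which all reports by members of $A(c)$
are accurate. A profile settled at $c$ points to $c$.

No profile points to two different cells. For suppose $s$ points to $c$ and $c'$,
with states $u\in c$ and $u'\in c'$. By (C1) and (C2), some $i\in A(c)\cap A(c')$
firmly blocks $c'$ at $u$. Her strategy cannot be short, since it would equal
both $c$ and $c'$. It cannot be long, since (\ref{eq:accurate}) would give both
$\beta_i^{c'}(r_i)>0$ and $\beta_i^{c'}(r_i)<-\sigma$.

Set $g(s)=G(s)$, unless $s$ points to a cell $c$ with $Q=O\cap A(c)\ne\varnothing$.
In that case $s$ is not settled at any cell, and we set
\begin{equation}\label{eq:g}
g(s)=G^*(s)+K^{-1/2}\sum_{j\in Q:\ t_j=c}r_j,
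\end{equation}
where $G^*$ is defined as follows. If $t_j\ne c$ for some $j\in Q$, let
$G^*(s)=G(s)$. Suppose instead that $t_j=c$ for all $j\in Q$. For $J\subseteq Q$,
let $m^k[J]$ assign the label $x_j^k$ to $j\in J$, the label $c$ to
$j\in Q\setminus J$, and the label $m_j^k(s)$ to $j\notin Q$. Then
$m^k[\varnothing]\in M^c$. Let $d_j^k(J)$, $j\in J$, be the vectors of
Lemma~\ref{lem:split} for $(c,r,m^k[\varnothing],m^k[J],J)$. Neither $m^k[J]$ nor
$d_j^k(J)$ depends on the clocks of $Q$. Put $J_k=\{j\in Q:\tau_j<k\}$ for
$k=1,\dots,K+1$, and define
\begin{equation}\label{eq:Gstar}
G^*(s)=\frac1K\sum_{k=1}^K\Bigl[\Gamma(m^k[\varnothing],r)-\sum_{j\in J_k}d_j^k(J_{k+1})\Bigr]
+K^{-2}\sum_{j\in Q}\tau_jr_j.
\end{equation}

Since $m^k(s)=m^k[J_k]$, the $k$th bracket equals $\Gamma(m^k(s),r)$ whenever
$J_k=J_{k+1}$. The sets $J_k$ are increasing, so this holds for all but at most
$n$ values of $k$. Therefore
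\begin{equation}\label{eq:close}
|G^*(s)-G(s)|\le C/K
\end{equation}
for a constant $C$ independent of $K$ and $s$.

It follows that $g-G$, which takes values in $V$, tends to zero uniformly as
$K\to\infty$. It vanishes at settled profiles. At all other profiles, the
coordinates of $G$ have a positive lower bound independent of $K$. We can
therefore fix $K$ so large that $g$ takes values in $\Delta(Z)$ and
\begin{equation}\label{eq:K}
|g-G|\le\varepsilon^4/3,\qquad \tfrac12K^{-1/2}>2C/K.
\end{equation}

\begin{pf}{Proof that (iii) implies (i)}
Fix $u\in\Omega$, and write $c^*=c(u)$ and $T=\UD(u)$. Accuracy and firm blocking
refer to $u$. By (F1), no strategy in $T_i$ is dominated on $T$. By (\ref{eq:K}),
a change of strategy is strictly profitable under $g$ if Lemma~\ref{lem:round}
applies to it in every round.

Say that $j$ \emph{defeats} $c$ if she firmly blocks $c$, the short strategy $c$ is
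not in $T_j$, and all long strategies in $T_j$ have accurate reports. Let $X$ be
the set of undefeated cells, and let $A_X=\bigcap_{c\in X}A(c)$. By (C2),
$c^*\in X$.

\emph{Step 1. If $i\in A_X$, all long strategies in $T_i$ have accurate reports.}
Let $s\in T$ with $s_i$ long. Then $s$ is not settled at a cell of $X$, because
$i$ is active there. It is not settled at a defeated cell either. So if the
report in $s_i$ were inaccurate, Lemma~\ref{lem:round}(a) would make $s_i$
dominated on $T$.

\emph{Step 2. If $i\in A_X$, and $c$ is defeated or is firmly blocked by $i$, then
the short strategy $c$ is not in $T_i$.}
Against any $s_{-i}\in T_{-i}$, replace $c$ by $(r_i^*,(c,\dots,c),c,0)$. No label
changes. Consider a round whose labels $m$ lie in some $M^{c'}$. If $c'\in X$,
then $i\in A(c')$, so $c'=m_i=c$. Thus $c$ is undefeated, so $i$ firmly blocks it
and now objects to it. If $c'$ is defeated by $i$, she again objects. If $c'$ is
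defeated by some $j\ne i$, then $m_j=c'$. Hence $s_j$ is long with an accurate
report, and $j$ objects to $c'$. So Lemma~\ref{lem:round}(b) applies in every
round.

\emph{Step 3. Every profile in $T$ points to $c^*$.}
If $|X|\ge2$, then by (C1) some $i\in A_X$ firmly blocks some $c\in X$. By Steps 1
and 2 she defeats $c$, a contradiction. So $X=\{c^*\}$. Steps 1 and 2 now show
that, for $i\in A(c^*)$, every strategy in $T_i$ is either the short strategy $c^*$
or a long strategy with an accurate report.

\emph{Step 4. If $i\in A(c^*)$, all long strategies in $T_i$ have target $c^*$.}
Replace a long strategy with another target by $(r_i,x_i',c^*,0)$, where $r_i$ is
its report and $x_i'$ lists the labels it uses. Against any $s_{-i}\in T_{-i}$, the
profile still points to $c^*$, and $G$ is unchanged. Accuracy gives
$\bar u_i\cdot r_i\ge1-\alpha^2/2\ge\frac12$. By (\ref{eq:g}) and (\ref{eq:close}),
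$\bar u_i\cdot g$ rises by at least $\frac12K^{-1/2}-2C/K>0$.

\emph{Step 5. If $i\in A(c^*)$, all long strategies in $T_i$ have clock $K$.}
Otherwise, let $k-1<K$ be the least clock among all long strategies in the sets
$T_j$, $j\in A(c^*)$, and let $s_i\in T_i$ attain it. Raise its clock to $k$. Against
any $s_{-i}\in T_{-i}$, formula (\ref{eq:Gstar}) applies before and after the
change. The sets $J_l$ with $l<k$ stay empty, $J_k$ loses $i$, and the sets $J_l$
with $l>k$ are unchanged. So $\bar u_i\cdot g$ changes by
\[
K^{-1}\,\bar u_i\cdot d_i^k(J_{k+1})+K^{-2}\,\bar u_i\cdot r_i,
\]
which is positive by Lemma~\ref{lem:split}. Thus $s_i$ is dominated on $T$, a
contradiction.

\emph{Step 6.} By Steps 3--5, $m^k(s)\in M^{c^*}$ for all $s\in T$ and all $k$. By
Lemma~\ref{lem:round}(c), any long strategy in $T_i$ with $i\in A(c^*)$ would be
dominated on $T$ by the short strategy $c^*$. Hence every $s\in T$ is settled at
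$c^*$, and $g(s)=f(u)$.
\end{pf}

\subsubsection{Proof of Lemma \ref{lem:round}}\label{sec:round}

Write $v=\bar u_i$ and $r^*=r_i^*$. The constants in $O(\cdot)$ below do not depend
on $\varepsilon$, $u$, $m$ or the reports. When $m\in M^c$ and $i\in A(c)$, write
$\beta=\beta_i^c$, $h=h_i^c$ and $\varphi=\max\{0,\beta+\sigma\}$. For every
$\rho\in\mathbb{S}$ we have $v\cdot\rho=1-|v-\rho|^2/2$, and hence
\begin{equation}\label{eq:upper}
v\cdot h(\rho)\le\varphi(v),\qquad\text{and}\qquad
v\cdot h(\rho)\le\varphi(v)-\tfrac{\sigma}{2}|v-\rho|^2\ \text{ if }\beta(\rho)>-\sigma.
\end{equation}
Moreover, $\rho\cdot h(\rho)=\varphi(\rho)$, $|h(\rho)|\le2$, and $\varphi$ is
$2$-Lipschitz. So
\begin{equation}\label{eq:lower}
v\cdot h(r^*)\ge\varphi(r^*)-2\varepsilon^4\ge\varphi(v)-4\varepsilon^4.
\end{equation}
In particular, $v\cdot h(r^*)\ge\sigma-2\varepsilon^4$ if $\beta(r^*)>0$.

(a) Let $\rho$ be the inaccurate report. The $\varepsilon^3$-term of $\Gamma$ contributes a
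gain of at least $\varepsilon^3(\alpha^2/2-\varepsilon^4)$. Nothing else changes unless we are in
Case (2) with $i\in A(c)$. There, by (\ref{eq:upper}) and (\ref{eq:lower}), the
$\varepsilon$-term loses at most $4\varepsilon^5$. This suffices if $\chi$ does not change.

Suppose $\chi$ changes. If $\beta(\rho)>-\sigma$, the $\varepsilon$-term gains at least
$\varepsilon(\sigma\alpha^2/2-4\varepsilon^4)$. If $\beta(\rho)\le-\sigma$, then $h(\rho)=0$, and the
change in $\chi$ forces $\beta(r^*)>0$. The $\varepsilon$-term then gains at least
$\varepsilon(\sigma-2\varepsilon^4)$. Either gain outweighs the $O(\varepsilon^2)$ effect of $\chi$.

(b) In Case (3), the gain is $\varepsilon^3\,v\cdot r^*$. Now let $m\in M^c$. If another
agent objects to $c$, then Case (2) applies with $\chi=0$ both before and after
the change, and the gain is at least $\varepsilon^3\,v\cdot r^*-4\varepsilon^5$ by
(\ref{eq:lower}). Otherwise $i$ herself objects, and the gain is at least
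$\varepsilon\sigma-O(\varepsilon^2)$.

(c) Let $c=c(u)$. By (\ref{eq:accurate}), all the terms $h_j^c(r_j)$ vanish and
nobody objects to $c$. Whether or not the round becomes settled, the gain is
$\varepsilon^2\,v\cdot(f(c)-p_i^c)+O(\varepsilon^3)$. By (C2), this is at least
$2\sigma\varepsilon^2-O(\varepsilon^3)$.

Each of these bounds exceeds $\varepsilon^4$ for small $\varepsilon$.\hfill$\blacksquare$

\subsubsection{Proof of Lemma \ref{lem:split}}\label{sec:split}

Consider any cell $c$, any $u\in c$, and any $m'$ with $J'=J(m',c)\ne\varnothing$.
Let $w=f(c)-\gamma(m')$, let $v$ be the average of the vectors $\bar u_j$, $j\in J'$,
and put
\[
e_j=\frac{w}{|J'|}+\lambda(\bar u_j-v),\qquad j\in J'.
\]
These vectors lie in $V$ and sum to $w$. If $J'$ is like-minded at $u$, then
$\bar u_j\cdot e_j>0$ by (P). If it is not, then $|v|<1$, so
$\bar u_j\cdot(\bar u_j-v)>0$, and $\bar u_j\cdot e_j>0$ for large $\lambda$.

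These inequalities persist near $u$. By compactness, there are $\kappa,D>0$ such
that for every $(c,u,m')$ as above we can write
\begin{equation}\label{eq:split}
f(c)-\gamma(m')=\sum_{j\in J'}e_j,\qquad e_j\in V,\quad|e_j|\le D,\quad
\bar u_j\cdot e_j\ge\kappa.
\end{equation}
The constants $\kappa$ and $D$ do not depend on $\alpha$ or $\varepsilon$. We require
$2\alpha D\le\kappa/2$ and $10n\varepsilon\le\kappa/2$.

Now take the data of the lemma. If $m'\in M^c$, then $\Gamma(m',r)=\Gamma(m,r)$, and we
put all $d_j=0$. Otherwise $\varnothing\ne J'=J(m',c)\subseteq J$. Take the vectors
$e_j$ of (\ref{eq:split}) at one state of $U$. The values of $\bar u_j$ at two states
of $U$ differ by at most $2\alpha$, so $\bar u_j\cdot e_j\ge\kappa/2$ for all $u\in U$.
Since $|\Gamma-\gamma|\le5n\varepsilon$ in every case, and $\gamma(m)=f(c)$, the remainder
\[
\Gamma(m,r)-\Gamma(m',r)-\sum_{j\in J'}e_j
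\]
has norm at most $\kappa/2$. Add it to one of the $e_j$, call the resulting vectors
$d_j$, and put $d_j=0$ for $j\in J\setminus J'$.\hfill$\blacksquare$

\section{B\"orgers domains}\label{sec:borgers}

Consider a compact problem in which $\Theta$ is a B\"orgers domain and $f$ is
surjective. Because preferences are strict, the level sets of $f$ form an
admissible partition. No other partition can satisfy (E). Indeed, let $u$
represent a unanimous state with top outcome $z$. A cell $c$ with $f(c)=z$ is not
blocked at $u$, so (E) applied to $\{c,c(u)\}$ forces $c=c(u)$. Thus
Theorem~\ref{thm:main} involves no search over partitions, and we identify cells
with outcomes.

\begin{cor}\label{cor:full}
Let $\Theta$ be a B\"orgers domain. Suppose $f$ is Pareto efficient and never
selects an agent's worst outcome. Then $f$ is $\UD$-implementable in some problem
$[\Theta,\Omega,f]$ with finite $\Omega$. In particular, if $|Z|>n$, a
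non-dictatorial surjective SCF is $\UD$-implementable in some problem with
$\Theta=\Theta^{\mathrm{strict}}$.
\end{cor}

\begin{pf}{Proof}
Fix $0<\eta<1/(|Z|+1)$. At each $\theta$, give each agent utilities in $[1-\eta,1]$
for the outcomes she weakly prefers to $f(\theta)$, and in $[0,\eta]$ for the
others. The uniform lottery $q$ then has utility strictly between $\eta$ and
$1-\eta$. So $q\in\Lambda_i(z)$ for all $i$ and $z$. By efficiency, each
$z\ne f(\theta)$ is ranked below $f(\theta)$ by some agent, and she blocks it with
$q$. This gives (E).

Put $\gamma(z,\dots,z)=z$, and $\gamma(m)=q$ for all other $m$. Then (P) holds,
because $\I$ is like-minded only at unanimous states, where $f$ selects the top
outcome.

If $|Z|>n$, at each state some outcome is nobody's worst, and Pareto improvements
preserve this property. So such an $f$ exists on $\Theta^{\mathrm{strict}}$. It is
not dictatorial, since each agent's top is sometimes another agent's worst.
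\end{pf}

Corollary~\ref{cor:full} tailors the utilities to $f$. We next ask when $f$ is
implementable whatever compact set of representations is given. For a nonempty
coalition $J$, define
\[
B_J(z)=\left\{z'\in Z:\begin{array}{l}
z\succeq_j^\theta z'\text{ for all }j\in J,\text{ at every }\theta\in\Theta\text{ at which}\\
f(\theta)=z\text{ and the members of $J$ have the same ranking}\end{array}\right\}.
\]
Put $B_\varnothing(z)=\{z\}$ and $B_i(z)=B_{\{i\}}(z)$. Note that
$B_j(z)\subseteq B_J(z)$ for $j\in J$. For $m\in Z^{\I}$, let
\[
A^\circ(z)=\{i:B_i(z)\ne\{z\}\},\qquad J^\circ(m,z)=\{i\in A^\circ(z):m_i\ne z\}.
\]

\begin{theo}\label{thm:bounded}
Let $f$ be a surjective SCF on a B\"orgers domain $\Theta$. Then $f$ is
$\UD$-implementable in every compact problem $[\Theta,\Omega,f]$ if and only if
both of the following hold.
\begin{description}
\item[(E$^\circ$)] For every $\theta\in\Theta$ and every $X\subseteq Z$ with
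$f(\theta)\in X$ and $|X|\ge2$, there are $i\in\bigcap_{x\in X}A^\circ(x)$, $z\in X$ and
$z'\in B_i(z)$ with $z'\succ_i^\theta z$.
\item[(P$^\circ$)] $\bigcap_{z\in Z}B_{J^\circ(m,z)}(z)\ne\varnothing$ for every
$m\in Z^{\I}$.
\end{description}
\end{theo}

We use an elementary fact, obtained by making the utilities of the outcomes
above $z$ very large.
\begin{description}
\item[(F4)] If a lottery is weakly worse than $z$ under every representation of a
strict ranking, it gives probability zero to the outcomes ranked above $z$.
\end{description}

\begin{pf}{Proof of Theorem \ref{thm:bounded}}
For $k\ge|Z|$, let $\Omega^k$ be the set of representations of states in $\Theta$
in which each agent's utilities lie in $[0,1]$ and are at least $1/k$ apart. These
sets are compact and increasing. After a positive affine normalization of each
utility function, any compact $\Omega$ lies in some $\Omega^k$. By
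Theorem~\ref{thm:main}, it suffices to show that (E$^\circ$) and (P$^\circ$) hold if
and only if (E) and (P) hold in $\Omega^k$ for all large $k$. Write
$\Lambda_i^k(z)$ for the set $\Lambda_i(z)$ in $\Omega^k$.

Clearly $B_i(z)\setminus\{z\}\subseteq\Lambda_i^k(z)$. Conversely, suppose
$y^k\in\Lambda_i^k(z)$ for infinitely many $k$. Conditioning $y^k$ on
$Z\setminus\{z\}$ preserves all its comparisons with $z$, so assume $y_z^k=0$. By
(F4),
\begin{equation}\label{eq:limit}
\text{every limit point of $(y^k)$ is supported on }B_i(z)\setminus\{z\}.
\end{equation}
Hence, for all large $k$, we have $A(z)=A^\circ(z)$ and $J(m,z)=J^\circ(m,z)$ for all
$m$ and $z$. We consider only such $k$.

Suppose (E$^\circ$) and (P$^\circ$) hold. Then (E) is immediate. Given $m$, take
$z_0$ in the intersection in (P$^\circ$). For $z\ne z_0$, the set $J(m,z)$ is
nonempty, and $z_0$ meets the requirement of (P) for $z$. If
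$J(m,z_0)=\varnothing$, put $\gamma(m)=z_0$. Otherwise, pick $j\in J(m,z_0)$ and mix
$z_0$ with a small amount of an outcome in $B_j(z_0)\setminus\{z_0\}$. By openness,
this gives (P).

Now suppose (E) and (P) hold for all large $k$. Fix $\theta$ and $X$, and fix a
representation $u$ of $\theta$ in some $\Omega^k$. For infinitely many $k$, the same
$i$ and $z$ witness (E), with lotteries $y^k$. By (\ref{eq:limit}), some lottery
on $B_i(z)\setminus\{z\}$ is weakly better than $z$ under $u_i$. As preferences are
strict, (E$^\circ$) follows.

Finally, fix $m$, and let $y$ be a limit point of the lotteries $\gamma(m)$ as
$k\to\infty$. If $J^\circ(m,z)=\varnothing$, then $y=z$. Otherwise, at any state where
the members of $J^\circ(m,z)$ share a ranking, they can share any representation
of it, so (F4) shows that $y$ is supported on $B_{J^\circ(m,z)}(z)$. The support of
$y$ therefore lies in the intersection in (P$^\circ$).
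\end{pf}

The test recovers dictatorship in two familiar cases. If $|Z|=2$, then
(E$^\circ$) with $X=Z$ gives an agent with $B_i(z)=Z$ for both outcomes, and she is
a dictator. Next, (E$^\circ$) with $|X|=2$ implies Maskin monotonicity: a selected
outcome remains selected if no agent's lower contour set at it loses an
element. By the theorem of \citet{ms77}, a surjective Maskin monotonic SCF on
$\Theta^{\mathrm{strict}}$ with $|Z|\ge3$ is dictatorial. So the choice of
utilities in Corollary~\ref{cor:full} matters.

\section{$\UD$-implementation in ordinal problems}\label{sec:ordinal}

In Theorem~\ref{thm:bounded}, the mechanism may depend on $\Omega$. We now require
one mechanism for all representations, as Theorem~\ref{thm:xiong} does. The
following lemma builds on the use of unanimous states in \citet{tb95} and
\citet{x25}.

\begin{lemma}\label{lem:ordinal}
Suppose a mechanism $\UD$-implements a surjective $f$ in the ordinal problem on a
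B\"orgers domain. For $z\in Z$, let $S^z=\{s:g(s)=z\}$. Then:

(a) $S^z$ is a nonempty product set $\times_iS_i^z$;

(b) if $s\in S^z$, then $g(s_i',s_{-i})$ is supported on $B_i(z)$ for all $i$ and
$s_i'$;

(c) $\bigcup_iB_i(z)=Z$.
\end{lemma}

\begin{pf}{Proof}
The mechanism also $R$-implements $f$, and $S^z\ne\varnothing$ by surjectivity. Let
$u$ represent a unanimous state with top $z$. By (F2), $S^z\subseteq R(u)$, so
$f(u)=z$ and $S^z=R(u)$. This gives (a). By Lemma~\ref{lem:basic}(b), $R(u')=S^z$
whenever $f(u')=z$. Lemma~\ref{lem:basic}(a) and (F4) then give (b).

Suppose $z'\notin\bigcup_iB_i(z)$. By (b), the profiles in $S^z$ are Nash equilibria
at a unanimous state with $z'$ first and $z$ second. They survive by (F2),
although $f$ selects $z'$ there. This proves (c).
\end{pf}

\subsection{Unanimity rules with a status quo}

The \emph{unanimity rule with status quo $a$} selects the agents' common top
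outcome if there is one, and selects $a$ otherwise.

\begin{theo}\label{thm:sq}
Let $f$ be the unanimity rule with status quo $a$ on a B\"orgers domain $\Theta$.
Then $f$ is $\UD$-implementable in the ordinal problem if and only if, for each
$z\ne a$, there is an agent who prefers $a$ to $z$ at every $\theta\in\Theta$ with
$f(\theta)=a$.
\end{theo}

\begin{cor}\label{cor:pareto}
Let $\Theta$ consist of the unanimous states and one state
$\bar\theta\in\Theta^{\mathrm{strict}}$, and let $f$ select the top outcome at
unanimous states. Then $f$ is $\UD$-implementable in the ordinal problem if and
only if $f(\bar\theta)$ is Pareto efficient at $\bar\theta$.
\end{cor}

\begin{pf}{Proof of Corollary \ref{cor:pareto}}
Necessity follows from Lemma~\ref{lem:ordinal}(c). If $a=f(\bar\theta)$ is
efficient, then $f$ is the unanimity rule with status quo $a$, and the condition
of Theorem~\ref{thm:sq} holds.
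\end{pf}

An outcome ranked second by two agents with different tops is efficient, so
Corollary~\ref{cor:pareto} contains Theorem~\ref{thm:xiong}.

\begin{pf}{Proof of Theorem \ref{thm:sq}}
Necessity is Lemma~\ref{lem:ordinal}(c). For sufficiency, assign each $z\ne a$ to
one agent as in the statement, and call her its \emph{owner}. Agent $i$ either
\emph{passes} or announces a pair $(z_i,k_i)$, where $z_i$ is an outcome she owns
and $k_i\in\I\cup\{0\}$. We say that she \emph{follows} $k_i$, and that she
\emph{leads} if $k_i=i$.

Let $Q$ be the set of agents who do not pass. For $j\in Q$, let $w_j=z_{k_j}$ if
$k_j$ is an agent who leads, and $w_j=a$ otherwise. With $\eta=1/(2n)$, the outcome
is $a$ if $Q=\varnothing$, and otherwise it is
\[
\sum_{j\in Q}\Bigl[\eta\,z_j+\Bigl(\frac1{|Q|}-\eta\Bigr)w_j\Bigr].
\]
All comparisons below hold for every representation of the state.

First, let $f(\theta)=a$, so that each agent prefers $a$ to all outcomes she owns.
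The strategy $(z_i,i)$ is dominated by $(z_i,0)$: the change turns $w_j$ from $z_i$
into $a$ for $i$ and all her followers, and has no other effect. Once nobody
leads, the outcome is $a+\eta\sum_{j\in Q}(z_j-a)$, and passing dominates every
remaining announcement. The outcome is $a$.

Second, let $f(\theta)=z\ne a$, so that $z$ is everybody's top. Let $p$ own $z$. We
claim that $(z,p)$ dominates all her other strategies. Switching to it from
another announcement only replaces outcomes by $z$. At least one of $z_p$ and
$w_p$ really changes, because nobody else can name $z$. Switching to it from
passing raises the probability of $z$ from zero, and raises the probability of
no other outcome. This proves the claim.

Given that $p$ plays $(z,p)$, consider any $j\ne p$. A strategy $(z_j,k)$ with
$k\notin\{j,p\}$ is dominated by $(z_j,p)$, which only changes $w_j$ from another
outcome to $z$. After these strategies are deleted for all $j\ne p$, no other agent
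follows $j$. So $(z_j,j)$ is dominated by $(z_j,p)$ for the same reason. The
outcome is now $z+\eta\sum_{j\in Q\setminus\{p\}}(z_j-z)$, and passing dominates the
remaining announcements of each $j\ne p$. The outcome is $z$.
\end{pf}

\subsection{Ordinal problems are not limits of compact ones}

For unanimity rules with a status quo, (E$^\circ$) implies the condition of
Theorem~\ref{thm:sq}: apply it with $X=\{a,z\}$ at a unanimous state with $z$ first
and $a$ second. For these rules, then, the test of Theorem~\ref{thm:bounded} also
decides the ordinal problem. One might expect this for every SCF, but it is
false.

\begin{prop}\label{prop:gap}
With two agents and four outcomes, there is a surjective SCF on a B\"orgers
domain that is $\UD$-implementable in every compact problem, but not in the
ordinal problem.
\end{prop}

\begin{pf}{Proof}
Let $Z=\{a,b,d,e\}$. The domain consists of the unanimous states, where $f$ selects
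the top outcome, and the following three states.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\theta&\text{agent 1}&\text{agent 2}&z=f(\theta)&B_1(z)&B_2(z)\\\hline
\theta^a&d\succ a\succ e\succ b&b\succ a\succ e\succ d&a&\{a,b,e\}&\{a,d,e\}\\\hline
\theta^b&a\succ d\succ b\succ e&b\succ e\succ a\succ d&b&\{b,e\}&Z\\\hline
\theta^d&d\succ e\succ a\succ b&a\succ b\succ d\succ e&d&Z&\{d,e\}\\\hline
\end{array}
\]
Also $B_1(e)=B_2(e)=Z$.

Both agents belong to every $A^\circ(z)$. So (E$^\circ$) asks that, for each
$z\ne f(\theta)$, some agent $i$ prefer an element of $B_i(z)$ to $z$. At unanimous
states this holds because $B_1(z)\cup B_2(z)=Z$. At the other states it holds for
$z=e$ because $e$ is nobody's top. In the remaining cases $e$ is the preferred
element. At $\theta^a$, agent 1 prefers it to $b$ and agent 2 prefers it to $d$. At
$\theta^b$, agent 2 prefers it to $a$ and $d$. At $\theta^d$, agent 1 prefers it to $a$
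and $b$.

The intersection in (P$^\circ$) contains $e$ if $m_1\ne m_2$. It contains $m_1$ if
$m_1=m_2$, because $B_{\I}(z)=Z$ for all $z$. By Theorem~\ref{thm:bounded}, $f$ is
implementable in every compact problem.

Suppose a mechanism implements $f$ in the ordinal problem, and choose $s^z\in S^z$
for each $z$. By Lemma~\ref{lem:ordinal}(b), $g(s_1^a,s_2^b)$ is supported on
$B_2(a)\cap B_1(b)=\{e\}$, so $s_1^a\in S_1^e$. Likewise, $g(s_1^d,s_2^a)$ is supported
on $B_2(d)\cap B_1(a)=\{e\}$, so $s_2^a\in S_2^e$. Lemma~\ref{lem:ordinal}(a) gives
$g(s^a)=e$, a contradiction.
\end{pf}

\section{Conclusion}\label{sec:conclude}

In a compact problem there are exactly two obstacles to $\UD$-implementation by a
finite mechanism. False agreements may be impossible to break in any order, and
like-minded groups of dissenters may be impossible to punish simultaneously.
When neither occurs, lotteries do the work that earlier constructions assign to
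transfers or integer games. This answers the characterization question of
\citet{x25} for all compact problems. For ordinal problems, it is answered on
the domains of his possibility theorem and, more generally, for unanimity rules
with a status quo.

Two questions remain. The first is to characterize arbitrary ordinal problems.
On B\"orgers domains, (E$^\circ$) and (P$^\circ$) are necessary, and
Proposition~\ref{prop:gap} shows that more is needed. The second concerns size.
The mechanism for Theorem~\ref{thm:sq} is small and needs at most four rounds of
deletion, while the one for Theorem~\ref{thm:main} can be very large. We do not
know how many strategies or rounds are needed in general.

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{am92}
D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated
strategies: complete information. \emph{Econometrica}, 60:993--1008, 1992.

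\bibitem[Bergemann et~al.(2011)]{bmt}
D. Bergemann, S. Morris, and O. Tercieux. Rationalizable implementation.
\emph{Journal of Economic Theory}, 146:1253--1274, 2011.

\bibitem[B\"orgers(1995)]{tb95}
T. B\"orgers. A note on implementation and strong dominance. In W. Barnett,
H. Moulin, M. Salles, and N. Schofield, editors, \emph{Social Choice, Welfare,
and Ethics}. Cambridge University Press, 1995.

\bibitem[Chen et~al.(2021)]{cksx21}
Y.-C. Chen, T. Kunimoto, Y. Sun, and S. Xiong. Rationalizable implementation in
finite mechanisms. \emph{Games and Economic Behavior}, 129:181--197, 2021.

\bibitem[Chen et~al.(2022)]{cksx22}
Y.-C. Chen, T. Kunimoto, Y. Sun, and S. Xiong. Maskin meets Abreu and
Matsushima. \emph{Theoretical Economics}, 17:1683--1717, 2022.

\bibitem[Dutta and Sen(1991)]{ds91}
B. Dutta and A. Sen. A necessary and sufficient condition for two-person Nash
implementation. \emph{Review of Economic Studies}, 58:121--128, 1991.

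\bibitem[Jackson(1992)]{j92}
M. O. Jackson. Implementation in undominated strategies: a look at bounded
mechanisms. \emph{Review of Economic Studies}, 59:757--775, 1992.

\bibitem[Jain et~al.(2025)]{jkl}
R. Jain, V. Korpela, and M. Lombardi. Two-player rationalizable implementation.
\emph{Journal of Economic Theory}, 227:106031, 2025.

\bibitem[Kunimoto and Serrano(2011)]{ks11}
T. Kunimoto and R. Serrano. A new necessary condition for implementation in
iteratively undominated strategies. \emph{Journal of Economic Theory},
146:2583--2595, 2011.

\bibitem[Moore and Repullo(1990)]{mr90}
J. Moore and R. Repullo. Nash implementation: a full characterization.
\emph{Econometrica}, 58:1083--1099, 1990.

\bibitem[Muller and Satterthwaite(1977)]{ms77}
E. Muller and M. A. Satterthwaite. The equivalence of strong positive association
and strategy-proofness. \emph{Journal of Economic Theory}, 14:412--418, 1977.

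\bibitem[Xiong(2023)]{x23}
S. Xiong. Rationalizable implementation of social choice functions: complete
characterization. \emph{Theoretical Economics}, 18:197--230, 2023.

\bibitem[Xiong(2025)]{x25}
S. Xiong. B\"orgers's open question resolved. arXiv:2509.20790, 2025.

\end{thebibliography}

\end{document}
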